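# Collapse of wave packets in the sine-Gordon equation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the collapsing packets of the sine-Gordon Whitham equations, whose small-amplitude and kink edges contract to a point. For each of them we construct global smooth solutions of the sine-Gordon equation itself. We prove that these solutions follow the packet, with an explicit phase and an error $O(\varepsilon^{1/2})$, in a neighborhood of the collapse that does not depend on the dispersion parameter $\varepsilon$. They pass through the collapse with a profile independent of the packet, and emerge as expanding packets of subluminal waves around the unstable state. For Kamchatnov's self-contracting packet and for his instability front, the neighborhood is the whole plane.

## I. Introduction

In a modulationally unstable medium, a solution of the modulation equations can shrink to a point in finite time. The classical example is Talanov's self-focusing beam [1] for the nonlinear Schrödinger (NLS) equation. Suleimanov [2] proposed that dispersion arrests this collapse through a special solution of Painlevé type. Bilman, Ling and Miller [3] obtained that solution from a Riemann–Hilbert problem on a circle. Buckingham, Jenkins and Miller [4] then proved Suleimanov's scenario for soliton approximations of Talanov's data and extended it to the NLS hierarchy.

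For the sine-Gordon equation the carrier wave is strongly nonlinear. Its modulations obey the Whitham equations [5], whose solutions and symmetries were studied in Refs. [6,7]. Kamchatnov [8] linearized these equations by the hodograph method and found separable solutions in Legendre functions. One of them is a self-contracting packet, and its time reversal was recently proposed as a model of an instability front [9]. These results concern the averaged equations. They do not show that any sine-Gordon solution behaves in this way, they do not determine the phase of the wave, and they stop before the collapse. Rigorous semiclassical asymptotics are known for fluxon condensates at small times [10] and near a simple gradient catastrophe [11], but they do not cover a collapse.

Here we settle these three questions for all collapsing packets, in the sense defined in Sec. II. These packets are parametrized by an odd analytic function $f(\zeta)=\zeta^3+\dots$, and the example of Ref. [8] is $f=\zeta^3$. The same function defines exact sine-Gordon solutions. The main result, the Theorem at the end of Sec. V, gives their asymptotics before, during and after the collapse.

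The tools come from earlier work. Our Riemann–Hilbert problem is a real reduction of the circle problems of Refs. [3,4,12]. The cubic phase occurs for the mKdV equation [12,13], and a related problem occurs for the Maxwell–Bloch system [14]. We use the steepest descent method [15,16] with the matrix factorizations of Ref. [3]; elliptic regions for another circle problem were found in Ref. [17]. Solving Whitham equations by differentials on the spectral curve goes back to Krichever [18]. To our knowledge, the classification, the identification of the packets with these exact solutions, and the resulting asymptotics are new.

## II. Whitham equations and collapsing packets

We write the sine-Gordon equation as

$$\varepsilon^2(\varphi_{tt}-\varphi_{xx})+\sin\varphi=0,\tag{1}$$

or $4\varepsilon^2\partial_-\partial_+\varphi+\sin\varphi=0$ in the variables $x_\pm=t\pm x$. Its superluminal librational waves are $\varphi=\psi(\tau)$, where $\tau=(\eta x_-+x_+/\eta)/2\varepsilon+\text{const}$ and

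$$\psi(\tau)=2\arcsin[\sqrt m\,\mathrm{cd}(\tau|m)],\qquad m=\sin^2\theta,\quad \eta=e^y.\tag{2}$$

Here $0<\theta<\pi/2$, and $\tanh y$ is the group velocity. The function $\psi$ solves $\psi''+\sin\psi=0$ with $\psi(0)=2\theta$, $\psi'(0)=0$. We write $K(m),E(m)$ for the complete elliptic integrals, $K_m=dK/dm$ and $K'=K(1-m)$.

The hodograph solution of Refs. [8,9], where $m$ is denoted by $e$, is as follows. Let $F(m,y)$ satisfy

$$4\,\partial_m[m(1-m)F_m]+F_{yy}=F,\tag{3}$$

and put $S=(F+\eta x_-+x_+/\eta)/K$. Then the equations $S_m=S_y=0$, that is,

$$x_\mp=-\tfrac12\eta^{\mp1}\left(F-\frac{K}{K_m}F_m\pm F_y\right),\tag{4}$$

define a solution $m(x,t)$, $y(x,t)$ of the Whitham equations wherever they can be inverted.

We call a real solution of (3) in a half-strip $0<m<1$, $y<y_0$ a *collapsing packet* if

* $x_\pm\to0$ as $y\to-\infty$, uniformly in $m$;
* $x_+$ does not vanish, so the packet lies on one side of the light line through the collapse point.

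The case $y\to+\infty$ is obtained by $x\to-x$.

To find all such packets, regard $u=F_y/\eta$ as an axisymmetric function in $\mathbb R^3$, with radius $r=\eta^2$ and polar angle $2\theta$. Equation (3) says that $u$ is harmonic off the axis. By (4), $u=x_+/r-x_-$. Thus, in a small ball, $u$ is locally bounded away from the center and is $o(1/r)$ at the center. Both the axis and the center are therefore removable singularities [19]. Expanding $u$ in spherical harmonics and integrating in $y$, we get

$$F=\sum_{n\ge0}c_n\eta^{2n+1}P_n(1-2m)+F_0(m).\tag{5}$$

The series makes a bounded contribution to $x_-$, while $F_0$ contributes $-(F_0-KF_0'/K_m)/2\eta$. Hence $F_0$ is a multiple of $K$. It drops out of (4), and we omit it. Next, $x_-\to-c_0$, so $c_0=0$.

If $c_n$ is the first nonzero coefficient, then

$$x_+=\tfrac12c_n\eta^{2n+2}\left[2nP_n+\frac{K}{K_m}\frac{dP_n}{dm}+O(\eta^2)\right].$$

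For $n\ge2$ and small $\eta$, the bracket has opposite signs at two consecutive zeros of $P_n(1-2m)$, so $x_+$ would vanish. Thus $c_1\neq0$. A Lorentz boost and, if necessary, the reflection $(x,t)\to(-x,-t)$ make $c_1=1$. We arrive at

$$F=\sum_{n\ge1}c_n\eta^{2n+1}P_n(1-2m),\qquad f(\zeta)=\sum_{n\ge1}c_n\zeta^{2n+1}=\zeta^3+\dots\tag{6}$$

The series for $f$ converges near $0$, because $f(\eta)=F(0,y)$. We fix $\rho>0$ such that $f$ is analytic and

$$|f(\zeta)-\zeta^3|\le|\zeta|^5/\rho^2\quad\text{for }|\zeta|<\rho.\tag{7}$$

Measuring $\zeta$ and $\eta$ in units of $\rho$, $x_-$ in units of $\rho^2$, $f$ and $\varepsilon$ in units of $\rho^3$, and $x_+$ in units of $\rho^4$, we may assume $\rho=1$ in the proofs. Then $|c_n|\le1$, and the smallness conditions below involve only absolute constants.

Conversely, take any real series (6) satisfying (7). Equations (4) give, uniformly in $0\le m\le1$,

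$$x_-=-r[a_-+O(r)],\qquad x_+=-r^2[a_++O(r)],\qquad \partial_rx_+=-2r[a_++O(r)],$$

$$a_-=\frac K{K_m}+2-4m,\qquad a_+=\frac K{K_m}-1+2m.\tag{8}$$

The pair $(a_-,a_+)$ equals $(6,3)$ at $m=0$ and $(-2,1)$ at $m=1$. Since $K_m=[E-(1-m)K]/[2m(1-m)]$ and $E<K$, we have $a_+\ge1$. So (6) is a collapsing packet.

The map (4) is also invertible for small $r$. At fixed $x_\pm$, both $KS$ and $K$ solve (3). Hence $4m(1-m)S_{mm}+S_{yy}=0$ at a critical point of $S$, and the Hessian determinant there is at most $-S_{my}^2$. It is nonzero because $KS_{my}=F_{my}=-6\eta^3[1+O(r)]$. Therefore the Jacobian of (4) does not vanish.

By (8), each level line $x_+=\text{const}<0$ with small $|x_+|$ is a graph over $0\le m\le1$. Along it, $x_-$ is then strictly monotone. It runs from the *harmonic edge* $x_h(|x_+|)<0$, where $m=0$, to the *kink edge* $x_k(|x_+|)>0$, where $m=1$. We have proved the following.

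*Up to boosts and reflections, the collapsing packets are exactly the convergent series (6). Near the collapse, each is a single-valued solution of the Whitham equations in the region $x_+<0$, $x_h<x_-<x_k$.*

In particular, Legendre functions of the second kind or of noninteger degree do not give collapsing packets. From now on we work in the box

$$B=\{|x_-|<c\rho^2,\ |x_+|<c\rho^4\},\tag{9}$$

where $c>0$ is a sufficiently small absolute constant.

## III. Exact solutions

Fix $0<\beta<\pi/2$ and put $p=\cos\beta$, $q=\sin\beta$, $\kappa=1/(4\varepsilon)$ and $\sigma_3=\mathrm{diag}(1,-1)$. Define

$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad C=e^{\beta J}=\begin{pmatrix}p&-q\\q&p\end{pmatrix},\qquad \Theta(\zeta)=f(\zeta)+x_-\zeta+\frac{x_+}{\zeta}.$$

We seek a matrix $M(\zeta)$, analytic off a small circle around $0$, such that

$$M_+=M_-V,\qquad V=e^{-i\kappa\Theta\sigma_3}Ce^{i\kappa\Theta\sigma_3},\qquad M(\infty)=I.\tag{10}$$

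Closed contours are oriented counterclockwise, and $+$ denotes the left (inner) side. Since $V$ is analytic for $0<|\zeta|<\rho$, the circle can be deformed in this punctured disc without changing $M(0)$.

As $\det V=1$, the problem is Fredholm of index zero [20]. Let $M_0=O(1/\zeta)$ solve the homogeneous problem. The identity $V(\zeta)V(\bar\zeta)^\dagger=I$ shows that $M_0(\zeta)M_0(\bar\zeta)^\dagger$ is entire, hence zero. Taking $\zeta$ real gives $M_0=0$. So (10) has a unique solution for all real $x_\pm$, and it is real-analytic in $x_\pm$.

The same argument gives $M(\zeta)M(\bar\zeta)^\dagger=I$. Also $\det M=1$, and uniqueness gives $M(-\zeta)=JM(\zeta)J^{-1}$. Thus $M(0)$ is a rotation:

$$M(0)=e^{\varphi J/2}.\tag{11}$$

For $x_+=0$ the solution is $M=V$ inside the circle and $M=I$ outside. We therefore fix the continuous real function $\varphi(x_-,x_+;\beta)$ by $\varphi(x_-,0;\beta)=2\beta$.

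The matrix $\Psi=Me^{-i\kappa\Theta\sigma_3}$ has a constant jump. Liouville's theorem, with the behavior at $0$ and $\infty$, gives

$$\partial_-\Psi=\left(-i\kappa\zeta\sigma_3+\tfrac12\partial_-\varphi\,J\right)\Psi,\qquad \partial_+\Psi=-\frac{i\kappa}{\zeta}e^{\varphi J}\sigma_3\Psi .$$

The compatibility condition is $\partial_-\partial_+\varphi+4\kappa^2\sin\varphi=0$. Hence *$\varphi$ is a real-analytic solution of (1) on the whole plane.*

These solutions have a useful symmetry. Multiply $M$ on the right by $e^{-2i\kappa x_+\sigma_3/\zeta}$ outside the circle and by $e^{-2i\kappa(f+x_-\zeta)\sigma_3}J^{-1}$ inside, and conjugate the result by $\sigma_3$. The new matrix solves (10) with $x_+\to-x_+$ and $\beta\to\pi/2-\beta$. Therefore

$$\varphi(x_-,-x_+;\pi/2-\beta)=\pi-\varphi(x_-,x_+;\beta).\tag{12}$$

## IV. Hodograph equations and the choice of contour

We now find a closed contour on which the exponentials in (10), suitably modified, do not grow. We first take a point of $B$ inside the packet.

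### A. The modified phase

Put $\alpha=\eta e^{i\theta}$ and

$$R(\zeta)=\sqrt{(\zeta^2-\alpha^2)(\zeta^2-\bar\alpha^2)},\qquad R\sim\zeta^2\ \text{ at }\infty .$$

One cut joins $\bar\alpha$ to $\alpha$ in the right half of the unit disc and is symmetric about the real axis. The other is its image under $\zeta\to-\zeta$. We call the cuts *bands*. The function $R$ is even, and $R(0)=-\eta^2$.

For the moment let the right band be the arc $\zeta=\eta e^{is}$, $|s|\le\theta$. On it, $d\zeta/R$ is a constant multiple of $ds/\sqrt{m-\sin^2s}$. The Mehler–Dirichlet formula [21] and the definition of $K$ give

$$\int_{-\theta}^{\theta}\frac{e^{i(2n+1)s}\,ds}{\sqrt{m-\sin^2s}}=\pi P_n(1-2m),\qquad \int_{-\theta}^{\theta}\frac{ds}{\sqrt{m-\sin^2s}}=2K,$$

where $P_{-1}=1$. For a loop $\gamma_1$ around the right band we therefore have

$$\oint_{\gamma_1}\frac{\Theta-\Omega}{R}\,d\zeta=0,\qquad \Omega=\frac\pi2S.\tag{13}$$

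This holds identically in $m,y,x_\pm$.

Write $s_1=\operatorname{sign}\operatorname{Re}\zeta$ and $s_2=\operatorname{sign}\operatorname{Im}\zeta$. Define

$$g(\zeta)=-\frac{R(\zeta)}{2\pi i}\oint_\gamma\frac{\Theta(z)-s_1(z)\Omega}{R(z)(z-\zeta)}\,dz,\qquad h=\Theta-g,\tag{14}$$

where $\gamma$ consists of loops around the two bands that leave $\zeta$ outside. The function $g$ is odd, real on the real axis, and analytic off the bands. By (13) and oddness, $g(0)=0$ and $g=O(1/\zeta)$ at infinity.

Enlarging a loop so that it encloses $\zeta$, we get $h=s_1\Omega+RH$ in each half-disc. Here $H$ is $(2\pi i)^{-1}$ times the integral in (14) over the enlarged loops, and it is analytic across the band. Hence

$$h_++h_-=2s_1\Omega\quad\text{on the bands.}\tag{15}$$

Combining the two loops by $z\to-z$, and differentiating (13) with respect to $\alpha$ at fixed $\bar\alpha$ and $x_\pm$, we find

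$$\pi i\,H(\alpha)=\oint_{\gamma_1}\frac{\alpha(\Theta-\Omega)\,dz}{R\,(z^2-\alpha^2)}=\frac{\partial\Omega}{\partial\alpha}\oint_{\gamma_1}\frac{dz}R .$$

The hodograph equations $S_m=S_y=0$ thus say exactly that $H(\alpha)=0$. Consequently the even function $Q=\zeta^2h'/R$ has no jumps and is bounded at the branch points, so it is analytic in the disc. Since $\zeta^2g'/R$ is analytic off the bands and vanishes at infinity,

$$Q(\zeta)=\frac1{2\pi i}\oint_{|z|=\rho/2}\frac{z^2\Theta'(z)\,dz}{R(z)(z-\zeta)}.\tag{16}$$

### B. The contour inside the packet

By (7) there is an absolute constant $r_0<1/2$ with two properties. First, $f'\neq0$ for $0<|\zeta|\le r_0$. Second, $\operatorname{Im}f(r_0e^{is})$ has only two zeros on $[0,\pi/2]$, both simple, at $s=0$ and near $s=\pi/3$.

As $x_\pm\to0$ we have $\eta\to0$. By (16), $Q\to f'$ in the disc $|\zeta|\le r_0$, and $h'\to f'$ on its boundary, uniformly over all $f$ satisfying (7). For small $c$, therefore, $\operatorname{Im}h$ also has the second property, and $Q$ has exactly two zeros $\pm\zeta_0$ in this disc. Since $Q(0)=x_+/\eta^2<0<Q(r_0)$, we may take $0<\zeta_0<r_0$.

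Consider the set $\operatorname{Im}h=0$ in the open quarter-disc $|\zeta|<r_0$, $0<\arg\zeta<\pi/2$. Continuation across the band replaces $h$ by $2\Omega-h$. So this set does not depend on the position of the band, and $|\operatorname{Im}h|$ is subharmonic. By the maximum principle the set contains no closed loop. Its only singular point is $\alpha$. Three arcs meet there, because $Q(\alpha)\ne0$ and so $h-\Omega\sim\text{const}\cdot(\zeta-\alpha)^{3/2}$.

Arcs can reach the boundary of the quarter-disc only as follows:

* Exactly one reaches the real axis, at $\zeta_0$. Indeed, $h$ is real there and $\zeta_0$ is its only critical point.
* Exactly one reaches the circle $|\zeta|=r_0$.
* At most one reaches the imaginary axis, where $h'$ is real and nonzero.
* None reaches the simple pole $\zeta=0$.

The three arcs from $\alpha$ must therefore use all three exits.

We now move the band onto the arc from $\alpha$ to $\zeta_0$ and its complex conjugate. The arc from $\alpha$ to the imaginary axis, with its mirror image, joins $\alpha$ to $-\bar\alpha$. We call this curve and its conjugate the *gaps*. The bands and gaps form a Jordan curve $\Gamma$ around $0$, on which $h_\pm$ are real.

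In the upper half of the interior of $\Gamma$, the function $\operatorname{Im}h$ is harmonic. It vanishes on the boundary except at $0$, where it equals $x_+\operatorname{Im}\zeta^{-1}+o(1)$ with $x_+<0$. Hence it is positive there. It changes sign across a gap, because $h'\ne0$, and keeps its sign across a band, by (15). So in the upper half-plane, near $\Gamma$,

$$\operatorname{Im}h>0\ \text{ inside }\Gamma\text{ and outside the bands},\qquad \operatorname{Im}h<0\ \text{ outside the gap}.\tag{17}$$

In the lower half-plane the signs are opposite.

### C. The contour outside the packet

By (12) it is enough to treat two regions. In both we put $g=0$ and study the set $\operatorname{Im}\Theta=0$ in the same quarter-disc. For small $c$, exactly one arc reaches the circle $|\zeta|=r_0$. By Rouché's theorem, the even function $\zeta^2\Theta'=\zeta^2f'+x_-\zeta^2-x_+$ has exactly four zeros in the disc.

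*(a) The region $x_+<0$, $x_-<x_h$.* Let $\eta$ be the value at the harmonic edge with the same $x_+$. There, $S_y=0$ reads $\Theta'(\eta)=0$. Hence $\Theta'(\eta)<0$ for $x_-<x_h$. Since $\zeta^2\Theta'$ is positive at $0$ and at $r_0$, all four zeros are real and simple.

Two arcs thus leave the positive real axis. By the maximum principle they cannot join each other, so one of them reaches the imaginary axis.

*(b) The region $x_+>0$, $x_->x_k$.* Now $\zeta^2\Theta'$ is negative at $0$ and positive at $r_0$ and $ir_0$. It has one simple zero on each half-axis. Let $\eta$ be the value at the kink edge with the same $|x_+|$. There $K/K_m=0$ and $F=f(i\eta)/i$, so (4) gives $f(i\eta)/i+\eta x_k-|x_+|/\eta=0$. Hence $\operatorname{Im}\Theta(i\eta)>0$ for $x_->x_k$.

On the other hand, $\operatorname{Im}\Theta(iv)<0$ for $v\to+0$ and for $v=r_0$. So exactly two arcs leave the imaginary axis. They cannot join, since with their mirror images they would form a closed loop in the upper half-disc. One of them therefore ends at the real critical point.

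In both regions, reflections of this arc give a Jordan curve $\Gamma$ around $0$. On it $\Theta$ is real and has just two critical points $\pm\zeta_0$, both real and simple. We regard the two halves of $\Gamma$ as gaps.

In case (a) we put $h=\Theta$. In case (b) we replace $M(\zeta)$ by $M(-\zeta)$, which changes $\Theta$ to $-\Theta$ and preserves $M(0)$, and we put $h=-\Theta$. Then (17) holds by the same argument as before.

## V. Semiclassical asymptotics

### A. Reduction to constant jumps

Deform the circle to $\Gamma$ and put $T=Me^{-i\kappa g\sigma_3}$. Then $T(0)=M(0)$ and $T(\infty)=I$, and the jump of $T$ is $e^{-i\kappa h_-\sigma_3}Ce^{i\kappa h_+\sigma_3}$.

Let $U(a)$ and $L(a)$ be the upper and lower triangular matrices with unit diagonal and off-diagonal entry $a$. Multiplication verifies the following factorizations $C=A_-DA_+$.

| Part of $\Gamma$ | $A_-$ | $D$ | $A_+$ |
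|---|---|---|---|
| upper gap | $U(-q/p)$ | $p^{-\sigma_3}$ | $L(q/p)$ |
| lower gap | $L(q/p)$ | $p^{\sigma_3}$ | $U(-q/p)$ |
| upper half-bands | $L(-p/q)$ | $Jq^{-\sigma_3}$ | $L(-p/q)$ |
| lower half-bands | $U(p/q)$ | $Jq^{\sigma_3}$ | $U(p/q)$ |

Open thin lenses on both sides of each part. Multiply $T$ on the right by $e^{-i\kappa h\sigma_3}A_+^{-1}e^{i\kappa h\sigma_3}$ in the inner lens and by $e^{-i\kappa h\sigma_3}A_-e^{i\kappa h\sigma_3}$ in the outer lens. We keep the name $T$.

The jumps on the lens boundaries have the form $U(ae^{-2i\kappa h})$ or $L(ae^{2i\kappa h})$. By (17) they are exponentially close to $I$ outside fixed small discs around $\pm\zeta_0$ and the branch points. By (15), the jumps remaining on $\Gamma$ are

$$p^{-s_2\sigma_3}\ \text{ on the gaps},\qquad Jq^{-s_2\sigma_3}e^{2i\kappa s_1\Omega\sigma_3}\ \text{ on the bands}.\tag{18}$$

### B. The phase shift

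Inside the packet, put $w=-s_2\ln p$ on the gaps and $w=-s_2\ln q-is_1\chi_0$ on the bands, with a constant $\chi_0$ to be chosen. Define

$$\delta(\zeta)=\frac{R(\zeta)}{2\pi i}\oint_\Gamma\frac{w(z)\,dz}{R_+(z)(z-\zeta)}.\tag{19}$$

Then $\delta_+-\delta_-=w$ on the gaps and $\delta_++\delta_-=w$ on the bands. The function $\delta$ is odd, so $\delta(0)=0$. It is bounded at the branch points. At $\pm\zeta_0$ it has logarithmic singularities with purely imaginary coefficients, so $e^{\pm\delta}$ are bounded there. It vanishes at infinity if $\oint_\Gamma w\,dz/R_+=0$.

To evaluate this condition, let $v(\zeta)=-2\eta\int_0^\zeta dz/R$ inside $\Gamma$. The substitution $z=\eta e^s$ gives $dv=ds/\sqrt{m+\sinh^2s}$. Hence

$$v(\alpha)=K'+iK,\qquad v(\zeta_0)=K'+\ell,\qquad \ell=\int_0^{\ln(\zeta_0/\eta)}\frac{ds}{\sqrt{m+\sinh^2s}}.\tag{20}$$

By symmetry, $v(\bar\alpha)=K'-iK$ and $v(-\bar\alpha)=-K'+iK$. The integral of $w\,dv$ over the half of $\Gamma$ from $\bar\alpha$ to $-\bar\alpha$ equals $2\ell\ln q+2K\chi_0+2K'\ln p$, and the other half gives the same. So we take

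$$\chi_0=-\frac{K'\ln p+\ell\ln q}{K},\qquad \chi=2\kappa\Omega+\chi_0.\tag{21}$$

The matrix $T_0=Ne^{\delta\sigma_3}$ now has the jumps (18), provided that $N$ is analytic off the bands and

$$N_+=N_-Je^{is_1\chi\sigma_3},\qquad N(\infty)=I.\tag{22}$$

In regions (a) and (b) there are no bands. We replace $R$ by $1$ in (19) and take $T_0=e^{\delta\sigma_3}$. Again $\delta$ is odd, so $T_0(0)=I$.

### C. The periodic wave

Problem (22) can be solved directly from the pendulum equation. Let

$$b(\zeta)=\frac1{4i}\int_{\rm bands}\frac{dz}{z-\zeta}.$$

Then $b_+-b_-=\pi/2$, $b(0)=\theta$ and $e^{2ib}=(\zeta^2-\alpha^2)/R$. The last identity gives $Re^{2bJ}=\zeta^2-\eta^2e^{2\theta J}$.

Let $k(\zeta)$ be the function $h$ produced by (13) and (14) when $\Theta$ is replaced by $\zeta/2\eta$, and so $\Omega$ by $\pi/4K$. It is bounded near the bands and satisfies

$$k(0)=0,\qquad k=\frac{\zeta}{2\eta}+O(1/\zeta),\qquad k_++k_-=\frac{\pi s_1}{2K}.$$

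With $\psi(\tau)$ from (2), put

$$G=-\frac{i\zeta}{2\eta}\sigma_3+\frac{\psi'}2J,\qquad \Lambda=(\zeta^2-\eta^2e^{\psi J})\sigma_3+i\eta\zeta\psi'J.$$

The equation $\psi''=-\sin\psi$ is equivalent to $\Lambda_\tau=[G,\Lambda]$. Let $Y$ solve $Y_\tau=GY$ with $Y|_{\tau=0}=I$; it is entire in $\zeta$. We claim that

$$N=Y\,e^{bJ}e^{i\tau k\sigma_3},\qquad \tau=2K\chi/\pi,\tag{23}$$

solves (22). The jump follows from those of $b$ and $k$. To check the normalization, note that $\Lambda N=RN\sigma_3$ at $\tau=0$, and hence for all $\tau$ by the Lax equation. Therefore

$$N_\tau=(G+ik\Lambda/R)\,N .$$

The coefficient is $O(1/\zeta)$ at infinity, so the condition $N(\infty)=I$ persists from $\tau=0$.

At $\zeta=0$ we have $Y=e^{(\psi-2\theta)J/2}$, so

$$T_0(0)=N(0)=e^{\psi(\tau)J/2}.\tag{24}$$

Moreover, $\det N=1$, and $N$ has at most inverse fourth-root singularities at the branch points. Since $\chi$ is real and can be reduced modulo $2\pi$, the bounds on $N$ are independent of $\varepsilon$.

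### D. Error estimate

Inside the discs we use two standard model solutions. Their rays are oriented from left to right.

*The Airy model* [22]. There is a locally bounded matrix $\mathcal A(z)$ of determinant $1$ with jumps $U(-1)$ on $z>0$, $L(-1)$ on $\arg z=\pm2\pi/3$, and $J$ on $z<0$. At infinity,

$$\mathcal A=z^{-\sigma_3/4}\mathcal A_0\,[I+O(z^{-3/2})]\,e^{-\frac23z^{3/2}\sigma_3},$$

where $\mathcal A_0$ is constant and $z^{-\sigma_3/4}\mathcal A_0$ has the jump $J$ on $z<0$.

*The parabolic cylinder model* [15,23]. Let $q$ be real, $p>0$ and $p^2+q^2=1$. There is a locally bounded matrix $Z(z)$ of determinant $1$ with jumps $L(q)$, $U(-q)$, $U(-q/p^2)$, $L(q/p^2)$ on $\arg z=\pi/4,\,-\pi/4,\,3\pi/4,\,-3\pi/4$, respectively, and $p^{2\sigma_3}$ on $z<0$. At infinity,

$$Z=[I+O(1/z)]\,z^{i\nu\sigma_3}e^{-iz^2\sigma_3},\qquad \nu=-\pi^{-1}\ln p .$$

Near $\alpha$, define a conformal coordinate $\xi$ by $i(h-\Omega)=\frac23\xi^{3/2}$, with the band on $\xi<0$. By (17), the principal branch applies and the gap lies on $\arg\xi=\pi/3$. Place both inner lens boundaries on $\arg\xi=2\pi/3$, and the outer ones on $\arg\xi=0$ and $\arg\xi=-2\pi/3$.

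Let $d=\sqrt{pq}$ inside $\Gamma$ and $d=\sqrt{q/p}$ outside. The table shows that $Te^{-i\kappa h\sigma_3}d^{\sigma_3}$ has exactly the jumps of $\mathcal A$. On the common inner ray this uses $p/q+q/p=1/(pq)$. With $z=\kappa^{2/3}\xi$, set

$$T_{\rm loc}=\left[T_0e^{-i\kappa\Omega\sigma_3}d^{\sigma_3}\mathcal A_0^{-1}z^{\sigma_3/4}\right]\mathcal A(z)\,d^{-\sigma_3}e^{i\kappa h\sigma_3}.$$

The bracket has no jumps and is $O(|\xi|^{-1/2})$, so it is analytic. Thus $T_{\rm loc}$ has the jumps of $T$, and $T_{\rm loc}T_0^{-1}=I+O(\varepsilon)$ on the boundary of the disc.

Near $\zeta_0$, consider first regions (a) and (b). By (17) we can write $h=h(\zeta_0)+\xi^2$ with $\xi>0$ on the upper gap. Place the lens boundaries on the diagonals of the $\xi$-plane. Let $d=p^{1/2}$ inside $\Gamma$ and $d=p^{-1/2}$ outside. Then $Te^{-i\kappa h\sigma_3}d^{\sigma_3}$ has exactly the jumps of $Z$. With $z=\kappa^{1/2}\xi$, set

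$$T_{\rm loc}=\left[T_0e^{-i\kappa h(\zeta_0)\sigma_3}d^{\sigma_3}z^{-i\nu\sigma_3}\right]Z(z)\,d^{-\sigma_3}e^{i\kappa h\sigma_3}.$$

The bracket has no jumps and is bounded uniformly in $\kappa$, since $\nu$ and $h(\zeta_0)$ are real. It is therefore analytic, and $T_{\rm loc}T_0^{-1}=I+O(\varepsilon^{1/2})$ on the boundary of the disc.

Inside the packet, $\zeta_0$ lies on a band. In the outer half of its disc, multiply $T$ and $T_0$ on the right by $Je^{2i\kappa\Omega\sigma_3}$, and replace $h$ by $2\Omega-h$. This makes $h$ analytic in the disc. Since $J^{-1}L(a)J=U(-a)$ and $J^{-1}U(a)J=L(-a)$, the last two rows of the table become the first two with $(p,q)\to(q,-p)$. The preceding construction then applies.

The remaining discs are treated by the symmetries $\zeta\to-\zeta$ and $\zeta\to\bar\zeta$.

Divide $T$ on the right by $T_{\rm loc}$ in the discs and by $T_0$ outside them. The quotient tends to $I$ at infinity. It has jumps $I+O(\varepsilon^{1/2})$ on a bounded contour that is independent of $\varepsilon$ and avoids $0$. Its singular integral equation is solved by a Neumann series [22], and we obtain

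$$M(0)=[I+O(\varepsilon^{1/2})]\,T_0(0).\tag{25}$$

Within each region the critical points stay simple and distinct from the branch points. The contours and local coordinates therefore vary continuously with $x_\pm$, and (25) is uniform on compact subsets.

It remains to treat the collapse itself. Let $\Phi(X_-,X_+;\beta)$ be the solution (11) for $f=\zeta^3$ and $\varepsilon=1$. For general $f$, put

$$\zeta=\varepsilon^{1/3}z,\qquad x_-=\varepsilon^{2/3}X_-,\qquad x_+=\varepsilon^{4/3}X_+ .\tag{26}$$

On $|z|=1$ we have $\kappa\Theta=\frac14(z^3+X_-z+X_+/z)+O(\varepsilon^{2/3})$. For bounded $X_\pm$, the quotient of $M$ by the matrix defining $\Phi$ thus has a jump $I+O(\varepsilon^{2/3})$, and the Neumann series applies again. No multiple of $4\pi$ appears here, because both solutions are continuous and equal $2\beta$ on $X_+=0$.

Collecting (11), (12), (21), (24) and (25), we have proved the main result.

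**Theorem.** *Take any collapsing packet (6), with $\rho$ as in (7), and any $0<\beta<\pi/2$. For every $\varepsilon>0$, formulas (10) and (11) define a real-analytic solution $\varphi$ of (1) on the whole plane. As $\varepsilon\to0$, it has the following values in the box (9), modulo $4\pi$, with an error $O(\varepsilon^{1/2})$ that is uniform on compact subsets of each region:*

| | $x_-<x_h$ | $x_h<x_-<x_k$ | $x_->x_k$ |
|---|---|---|---|
| $x_+<0$ | $0$ | $\psi(\tau_\beta)$ | $\pi$ |
| $x_+>0$ | $\pi$ | $\pi-\psi(\tau_{\pi/2-\beta})$ | $0$ |

*Here $\psi$ is the wave (2), its parameters $m,\eta$ solve the hodograph equations (4) at the point $(x_-,-|x_+|)$, and*

$$\tau_\beta=\frac{F+\eta x_--|x_+|/\eta}{2\varepsilon}-\frac2\pi\left(K'\ln\cos\beta+\ell\ln\sin\beta\right).\tag{27}$$

*The number $\ell$ is given by (20), where $\zeta_0$ is the smallest positive zero of (16) at the same point. At the collapse, uniformly for bounded $X_\pm$,*

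$$\varphi(\varepsilon^{2/3}X_-,\varepsilon^{4/3}X_+;\beta)=\Phi(X_-,X_+;\beta)+O(\varepsilon^{2/3}),\tag{28}$$

*where $\Phi$ does not depend on the packet.*

## VI. Example: passage of the self-contracting packet through the collapse

The packet of Ref. [8] has $F=(1-2m)\eta^3$, that is, $f=\zeta^3$. Now $\rho$ is arbitrary, so the Theorem applies on the whole plane. The scaling (26) is exact. Choosing $\varepsilon=|X_+|^{-3/4}$ therefore turns the Theorem into far-field asymptotics of the single solution $\Phi$ of $\Phi_{tt}-\Phi_{xx}+\sin\Phi=0$. We write $x_\pm$ again for its arguments.

Equations (4) and (16) become

$$x_-=-a_-(m)\eta^2,\qquad |x_+|=a_+(m)\eta^4,\qquad Q=3\zeta^2-a_+\eta^2,$$

so $\zeta_0=\eta\sqrt{a_+/3}$. For $m$ in a compact subset of $(0,1)$ we have $x_+\sim2t$ as $t\to-\infty$. Thus, modulo $4\pi$,

$$\Phi=2\arcsin[\sqrt m\,\mathrm{cd}(\tau_\beta|m)]+O(|t|^{-3/8}),\tag{29}$$

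$$\tau_\beta=-\frac{\eta^3K}{K_m}-\frac{2K'}{\pi}\ln\cos\beta-\frac2\pi\ln\sin\beta\int_0^{\frac12\ln(a_+/3)}\frac{ds}{\sqrt{m+\sinh^2s}}.$$

The edges are $x_k=2\sqrt{|x_+|}$ and $x_h=-\sqrt{12|x_+|}$. For $t<0$ they move according to

$$x_L=t-2-2\sqrt{1-2t},\qquad x_R=t-6+6\sqrt{1-2t/3}.$$

These are the paths found in Ref. [8]. That packet is therefore the large-time form of an exact solution, and (29) supplies its phase. It borders on the unstable state $\pi$ to the left and on the stable state $0$ to the right.

The reversed solution $\Phi(-x_-,-x_+;\beta)$ realizes the instability front of Ref. [9], with the same error as $t\to+\infty$. This also proves the law of motion of the small-amplitude edge of the expanding packet for these solutions. Reference [8] noted that finding this law lies beyond modulation theory.

The second row of the table describes what follows the collapse. As $t\to+\infty$, a new packet fills the interval

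$$t+2-2\sqrt{1+2t}<x<t+6+6\sqrt{1+2t/3}.\tag{30}$$

In it $\Phi=\pi-\psi(\tau_{\pi/2-\beta})+O(t^{-3/8})$, in the same sense as in (29). The oscillations are now centered on the unstable state, and their phase velocity $\tanh y$ is subluminal. The kink edge on the left borders on the state $0$, and the small-amplitude edge on the right borders on the state $\pi$. The collapse thus converts a contracting superluminal packet into an expanding subluminal one and interchanges the two adjacent states.

## VII. Conclusion

The Legendre polynomial solutions of Ref. [8] generate all collapsing packets of the sine-Gordon Whitham equations, and each such packet is realized by exact sine-Gordon solutions. The hodograph equations are precisely the conditions under which the steepest descent contour exists in the form constructed in Sec. IV. This determines the phase of the wave, the states on both sides of the packet, the profile at the collapse, and the packet that emerges from it.

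The Theorem concerns the solutions constructed here. It does not assert their stability under perturbations of the initial data. Its estimates are not uniform in the transition layers along the edges or, away from the collapse point, along the line $x_+=0$. For a general packet they are proved in the box (9), and further breaking may occur outside it.
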